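\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rt}{reltype}
\DeclareMathOperator{\edeg}{edeg}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\def\m{\mathfrak{m}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\PP{\mathbb{P}}

\begin{document}

\title{\sc Universal Rees Algebras of\\ Almost Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $I$ be an ideal of finite colength generated by $d+1$ forms of degree $n$ in $d$ variables. If its Rees algebra is almost Cohen--Macaulay, it has fewer than $n^d$ minimal nonlinear equations, and none has larger degree than the implicit equation of the hypersurface that $I$ parametrizes. We determine what happens without this hypothesis. The syzygy module of every matrix of linear forms is a direct summand of the module of nonlinear equations of such an ideal. For each fixed $n\geq 12$, the largest relation type and the largest number of equations are both doubly exponential in $d$. The implicit equation does have the top degree when the parametrization is birational and almost all of its fibers are linearly independent. This covers plane curves, but the conclusion fails for surfaces in $3$--space. Finally, for equigenerated ideals of finite colength in three variables, no function of the regularity of the special fiber bounds the regularity of the Rees algebra.
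\end{abstract}

\noindent{\small{\bf Key Words and Phrases:} Almost complete intersection, birational mapping, Castelnuovo regularity, elimination degree, Mayr--Meyer ideal, Rees algebra, relation type.}

\tableofcontents

\section{Introduction}

\noindent
Our aim is to find out how many equations the Rees algebra of an almost complete intersection of finite colength can have, and how large their degrees can be. These ideals are one generator away from complete intersections, their symmetric algebras are Cohen--Macaulay, and in the equigenerated case their special fibers are hypersurfaces. We show that their equations are nevertheless as complicated as arbitrary syzygies over a polynomial ring.

\medskip

Throughout, $k$ is an algebraically closed field of characteristic zero and $R$ is a polynomial ring over $k$ in $d\geq 2$ variables, with irrelevant ideal $\m$. For an $\m$--primary homogeneous ideal $I=(f_1,\ldots,f_p)$ we have a presentation
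\[ 0\to L\longrightarrow B=R[T_1,\ldots,T_p]\longrightarrow R[It]\to 0,\qquad T_i\mapsto f_it .\]
Degrees in $B$, and the regularity of $R[It]$, refer to the variables $T_i$. The {\em relation type} $\rt(I)$ is the largest degree of a minimal generator of $L=L_1\oplus L_2\oplus\cdots$. Following Hong, Simis and Vasconcelos \cite{HSV2}, we call $\cT=L/(L_1)$ the {\em module of nonlinear relations}. The minimal number of generators is denoted by $\nu$, and length by $\lambda$.

The case of main interest is that of $d+1$ linearly independent forms of the same degree $n$. We then say that $I$ is an {\em equigenerated almost complete intersection}. It defines a finite morphism $\Phi:\PP^{d-1}\to\PP^d$, whose image is a hypersurface with the special fiber $\cF(I)$ as coordinate ring. The degree of this hypersurface is the {\em elimination degree} $\edeg(I)$. It exceeds the reduction number of $I$ by one. The ideal is {\em birational} if $\Phi$ is birational onto its image, that is, if $\edeg(I)=n^{d-1}$. The elements of $L$ are the moving hypersurfaces of implicitization theory (\cite{Cox}, \cite{HSV1}). The implicit equation is one of the minimal generators, so $\rt(I)\geq\edeg(I)$.

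\medskip

A stated goal of \cite{HSV2} is to estimate $\rt(I)$ and the number of generators of $L$. When $R[It]$ is almost Cohen--Macaulay, \cite[Corollaries 3.9 and 3.21]{HSV2} give
\begin{equation}\label{acm}
\rt(I)=\edeg(I),\qquad \nu(\cT)\leq\lambda(I/J)<n^d ,
\end{equation}
where $J$ is generated by a regular sequence of $d$ of the forms. See \cite{Trung} and \cite{MPV} for related results under depth conditions. Lin and Shen \cite{LS} proved the conjecture of \cite{HSV2} that monomial almost complete intersections of finite colength satisfy the depth hypothesis.

The first formula in (\ref{acm}) is also predicted, with no hypothesis on depth, by a conjecture of Eisenbud and Ulrich \cite[Conjecture 1.3]{EU}: $\reg R[It]=\reg\cF(I)$ for equigenerated $\m$--primary ideals. Rossi, D.~T. Trung and N.~V. Trung \cite{RTT} verified it for classes of monomial ideals in two variables. Later D.~T. Trung \cite{DTT} found an ideal generated by four binary monomials for which the two regularities differ. That example does not decide the case of almost complete intersections, nor whether the special fiber controls the Rees algebra in some weaker form. We answer both questions.

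\medskip

Our main result is a universality theorem. By a {\em linear matrix} we mean a matrix of linear forms whose columns are linearly independent over $k$.

\begin{itemize}
\item[$\bullet$] [Theorem~\ref{universal}] For every linear matrix $\varphi$ over $P=k[T_1,\ldots,T_m]$ there is a birational ideal $I$, generated by powers of the variables and one further form, such that $(\ker\varphi)(-2)$ is a direct summand of the $P$--module $\cT$.
\end{itemize}

The number of variables of $I$ is linear in the size of $\varphi$, and the degree of its generators depends only on how sparse $\varphi$ is. This economy lets us find the extremal growth of both invariants.

\begin{itemize}
\item[$\bullet$] [Theorem~\ref{growth}, Corollary~\ref{growthD}] There is a constant $c>0$ such that for every $n\geq 12$ and all large $d$, some birational ideal generated in degree $n$ in $d$ variables satisfies
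\[ \rt(I)\geq 2^{2^{cd}},\qquad \nu(\cT)\geq 2^{2^{cd}} .\]
Among birational ideals of elimination degree at most $D$, the maximum of either invariant lies between $2^{D^{c/4}}$ and $2^{D^3}$ for large $D$.
\end{itemize}

So neither estimate in (\ref{acm}) survives even in polynomial form. Next we locate the dimension at which the first one breaks down.

\begin{itemize}
\item[$\bullet$] [Theorem~\ref{tame}] If $I$ is birational and all but finitely many fibers of $\Phi$ impose independent conditions on linear forms, then $\reg R[It]=\reg\cF(I)$ and $\rt(I)=\edeg(I)$.

\item[$\bullet$] [Theorem~\ref{ternary}, Corollary~\ref{threshold}] There are birational ternary ideals with $\edeg(I)=n^2$ and $\rt(I)>(n-2)(n^2-1)/6$. The equality $\rt(I)=\edeg(I)$ holds for all equigenerated almost complete intersections in $d$ variables if and only if $d=2$.

\item[$\bullet$] [Theorem~\ref{redtwo}] In three variables the relation type is unbounded on almost complete intersections of reduction number two. It is also unbounded on equigenerated $\m$--primary ideals whose special fiber is Cohen--Macaulay of regularity two.
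\end{itemize}

A model for results of this kind is Bruns' theorem \cite{Bruns} on resolutions of three-generated ideals. The doubly exponential growth comes from the ideals of Mayr and Meyer \cite{MM}, which McCullough and Peeva \cite{MP} have already inserted into Rees and Rees-like algebras. There the large syzygies appear as coefficients, in the base ring, of linear equations. For our ideals this is impossible, since their syzygies are generated in degree at most $dn$. We make the given syzygies appear in the presentation variables $T_i$ instead. No proof below depends on machine computation.

\section{Syzygies among the nonlinear relations}

We first describe a mechanism that inserts the kernel of a matrix into $\cT$. We then show that it applies to every linear matrix.

\subsection{Encoding a matrix}

Let $R'=k[v_1,\ldots,v_{d-1}]$. Fix $n\geq2$, and set $Y_i=v_i^n$ and $J'=(Y_1,\ldots,Y_{d-1})$. A monomial of $R'$ is {\em standard} if it is not in $J'$. Let $P=k[T_1,\ldots,T_m]$ with $m\leq d-1$. Let $\varphi$ be a $\rho\times\kappa$ linear matrix over $P$, with entries
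\[ \varphi_{\gamma\beta}=\sum_{i=1}^m c_{\gamma\beta i}T_i .\]
We grade $K=\ker\varphi\subset P^\kappa$ by the degree of the entries. Since the columns are independent over $k$, we have $K_0=0$.

\begin{Definition}\label{encode}{\rm
A form $q\in R'$ {\em encodes} $\varphi$ if there are distinct standard monomials $a_1,\ldots,a_\kappa$ and standard monomials $\mu_1,\ldots,\mu_\rho$ such that:
\begin{itemize}
\item[(E1)] No term of $q$ divides any $\mu_\gamma$.
\item[(E2)] For every monomial $a$, every $i\leq m$ and every $\gamma$, the coefficient of $Y_i\mu_\gamma$ in $aq^2$ is $c_{\gamma\beta i}$ if $a=a_\beta$, and is $0$ if $a\notin\{a_1,\ldots,a_\kappa\}$.
\item[(E3)] $a_\beta q^2-\sum_\gamma\varphi_{\gamma\beta}(Y)\mu_\gamma\in J'^2+qJ'$ for every $\beta$.
\end{itemize}}
\end{Definition}

\begin{Proposition}\label{transfer}
Suppose that $q$ encodes $\varphi$. Let $R=R'[x]$ and let
\[ I=(Y_1,\ldots,Y_{d-1},\ xq,\ x^{e_1}h_1,\ldots,x^{e_b}h_b) \]
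be $\m$--primary, where the $h_l$ are monomials of $R'$. Assume for each $l$ that either $e_l\geq3$, or $e_l=2$ and $h_l$ divides no $\mu_\gamma$. Let $T_i$ be the presentation variable of $Y_i$. Then:
\begin{itemize}
\item[{\rm (i)}] $K(-2)$ is a direct summand of the graded $P$--module $\cT$.
\item[{\rm (ii)}] If $K$ has a minimal generator of degree $j$, then $\rt(I)\geq j+2$.
\item[{\rm (iii)}] $\nu(\cT)\geq\nu(K)/n^{d-1}$.
\end{itemize}
\end{Proposition}

\demo Write $B=R[T_1,\ldots,T_{d-1},u,U_1,\ldots,U_b]$, where $u$ corresponds to $xq$ and $U_l$ to $x^{e_l}h_l$. Give {\em weight} $1$ to $x$ and $u$, weight $e_l$ to $U_l$, and weight $0$ to the other variables. Then $L$ is homogeneous for the weight as well as for the degree.

Regard $G\in B$ as a polynomial with coefficients in $P$, in all the variables other than $T_1,\ldots,T_m$ (including those of $R$). Let $\pi_\beta(G)\in P$ be the coefficient of $a_\beta u^2$. This defines a $P$--linear map
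\[ \pi=(\pi_1,\ldots,\pi_\kappa):B\longrightarrow P^\kappa .\]
It lowers degrees by $2$ and kills the components of weight different from $2$.

\medskip

\noindent{\em Step 1: $\pi(L)\subset K$.} Let $G\in L$ have weight $2$ and degree $j+2$, with $j\geq 0$. Then
\[ G=Au^2+xA'u+x^2A''+\sum_{e_l=2}A_lU_l ,\]
where $A,A',A'',A_l\in R'[T_1,\ldots,T_{d-1}]$ are forms of degrees $j$, $j+1$, $j+2$, $j+1$. The condition $G\in L$ reads
\begin{equation}\label{wt2}
A(Y)q^2+A'(Y)q+A''(Y)+\sum_{e_l=2} A_l(Y)h_l=0 .
\end{equation}
Let $T^\delta$ be a monomial of $P$ of degree $j+1$. We compute the coefficient of $Y^\delta\mu_\gamma$ in (\ref{wt2}). Since $\mu_\gamma$ is standard, $Y^\alpha$ divides $Y^\delta\mu_\gamma$ only if $T^\alpha$ divides $T^\delta$. Hence $A''(Y)$ contributes nothing. The contribution of $A'(Y)q$ is the coefficient of $\mu_\gamma$ in a multiple of $q$, which vanishes by (E1). The terms $A_l(Y)h_l$ contribute nothing for the same reason. By (E2), the contribution of $A(Y)q^2$ is
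\[ \sum_{T_i\mid T^\delta}\ \sum_\beta c_{\gamma\beta i}\cdot\bigl(\mbox{coefficient of } a_\beta T^\delta/T_i \mbox{ in } A\bigr).\]
This is the coefficient of $T^\delta$ in $\sum_\beta\varphi_{\gamma\beta}\pi_\beta(G)$. It vanishes for all $\delta$ and $\gamma$, so $\pi(G)\in K$.

\medskip

\noindent{\em Step 2: $\pi(uL)=0$.} It suffices to consider $G=Au+xA'\in L$ of weight $1$ and degree $j+1$. Write $A=\sum A_\alpha T^\alpha$ with $A_\alpha\in R'$. We have $A(Y)q\in J'^{\,j+1}$. Since the $Y_i$ form a regular sequence, each $A_\alpha q$ lies in $J'$. So there are elements $\ell_\alpha\in L_1$ with $\ell_\alpha\equiv A_\alpha u$ modulo $x$. By Step 1, $\pi(u\ell_\alpha)\in K_0=0$. Therefore $\pi(uG)=\sum_\alpha\pi(T^\alpha u\ell_\alpha)=0$.

Clearly $\pi$ also kills the multiples of the $U_l$, and of the $T_i$ with $i>m$. Thus $\pi:L\to K$ is linear over $k[T,u,U]$, where the variables outside $P$ act on $K$ as zero. Since $\pi(L_1)=0$, this map factors through $\cT$.

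\medskip

\noindent{\em Step 3: a section.} By (E3) there are linear forms $H_\beta$ and quadratic forms $H'_\beta$ in $R'[T_1,\ldots,T_{d-1}]$ such that
\[ a_\beta q^2-qH_\beta(Y)-H'_\beta(Y)=\sum_\gamma\varphi_{\gamma\beta}(Y)\mu_\gamma .\]
For $g=(g_\beta)\in K$ put
\[ \iota(g)=\sum_\beta g_\beta\cdot(a_\beta u^2-xuH_\beta-x^2H'_\beta).\]
Substituting the generators of $I$ into $\iota(g)$ gives $x^2\sum_\gamma(\varphi g)_\gamma(Y)\mu_\gamma=0$, so $\iota(g)\in L$. Since the $a_\beta$ are distinct, $\pi(\iota(g))=g$. This proves (i).

\medskip

Finally, let $G_1,\ldots,G_\nu$ be homogeneous generators of the $B$--module $\cT$. By Steps 2 and 3, $K$ is generated over $P$ by the elements $\pi(aG_l)$, with $a$ a monomial of $R$. Such an element has degree $\deg G_l-2$. It vanishes unless $a$ divides some $a_\beta$, and there are only $n^{d-1}$ standard monomials. This proves (ii) and (iii). \QED

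\subsection{Universality of birational ideals}

\begin{Theorem}\label{universal}
Let $\varphi$ be a $\rho\times\kappa$ linear matrix over $P=k[T_1,\ldots,T_m]$, with kernel $K$. Suppose each column involves at most $s$ variables, where $1\leq s\leq m$. Let
\[ n\geq 2s+8,\qquad d=3m+2\kappa+\rho+4 .\]
Then there is a form $q\in k[v_1,\ldots,v_{d-1}]$ of degree $n-1$ that encodes $\varphi$ and for which
\[ I=(v_1^n,\ldots,v_{d-1}^n,\ x^n,\ xq)\subset k[v_1,\ldots,v_{d-1},x] \]
is birational. In particular $K(-2)$ is a direct summand of the $P$--module $\cT$, and the bounds of {\rm Proposition~\ref{transfer}} hold for $I$.
\end{Theorem}

\demo We name the $d-1$ variables of $R'$ as follows. The first $m$ are $z_1,\ldots,z_m$, and the next $\rho+1$ are $w_0,\ldots,w_\rho$. The remaining $2(1+m+\kappa)$ variables are grouped in disjoint pairs. The products of these pairs are denoted by
\[ \xi,\quad p_1,\ldots,p_m,\quad r_1,\ldots,r_\kappa ,\]
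and are called {\em symbols}. We use pairs because the $n$th power of a symbol lies in $J'^2$. Let $\Pi$ be the product of all the symbols.

For each column $\beta$ choose a set $S_\beta$ of exactly $s$ indices that includes the indices of the variables in that column. Put $p_{S_\beta}=\prod_{i\in S_\beta}p_i$ and $e=n-2s-7\geq1$. Consider the monomials
\begin{align*}
A_i&=z_i^{2s+2}\,\xi\,p_i\,w_0^{e} && (1\leq i\leq m),\\
C_{\gamma\beta i}&=z_i^{n-2s-2}\,r_\beta\,(p_{S_\beta}/p_i)\,w_\gamma && (1\leq\gamma\leq\rho,\ 1\leq\beta\leq\kappa,\ i\in S_\beta),\\
E_v&=\xi^2\,w_1^{n-6}\,v && (v \mbox{ a variable of } R').
\end{align*}
They are distinct, and all have degree $n-1$. Define
\[ q=\sum_iA_i+\frac12\sum_{\gamma,\beta,i}c_{\gamma\beta i}C_{\gamma\beta i}+\sum_vE_v ,\qquad
a_\beta=\frac{\Pi^{n-1}}{\xi\,r_\beta\,p_{S_\beta}},\qquad
\mu_\gamma=\Pi^{n-1}w_0^ew_\gamma .\]
The $a_\beta$ are distinct, and the $a_\beta$ and $\mu_\gamma$ are standard. The basic identity is
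\begin{equation}\label{basic}
a_\beta\,A_i\,C_{\gamma\beta i}=z_i^n\mu_\gamma=Y_i\mu_\gamma .
\end{equation}

\noindent(E1) Each term of $q$ is divisible by some $z_i$ or by $w_1^2$, and $\mu_\gamma$ is not.

\medskip

\noindent(E2) Suppose a product of two terms of $q$ divides $z_i^n\mu_\gamma$. Neither factor is an $E_v$, because of $w_1^2$. The factors are not both of type $A$, because of $w_0^{2e}$. They are not both of type $C$, because the product would have degree $2$ in $w_1,\ldots,w_\rho$. So one factor is of type $A$ and the other of type $C$. Looking at the variables $z$ and $w$, we see that they are $A_i$ and $C_{\gamma\beta i}$ for some $\beta$. This product occurs in $q^2$ with coefficient $c_{\gamma\beta i}$, and by (\ref{basic}) its cofactor is $a_\beta$.

\medskip

\noindent(E3) Let $M$ be a product of two terms of $q$. If some symbol divides $M$ to a higher power than it divides $\xi r_\beta p_{S_\beta}$, then $a_\beta M\in J'^2$. This applies when $M$ has a factor $E_v$ or two factors of type $A$, since then $\xi^2$ divides $M$. It also applies when both factors are of type $C$, since then $M$ has two factors among the $r$'s. The remaining products are the $A_jC_{\gamma\beta' i}$, whose symbol part is
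\[ \xi\,r_{\beta'}\,p_j\,p_{S_{\beta'}}/p_i .\]
This divides $\xi r_\beta p_{S_\beta}$ only if $\beta'=\beta$ and $j=i$. By (\ref{basic}) we obtain
\[ a_\beta q^2\equiv\sum_{\gamma,i}c_{\gamma\beta i}Y_i\mu_\gamma \pmod{J'^2}.\]

It remains to prove that $I$ is birational. The function field $k(v_1/x,\ldots,v_{d-1}/x)$ of $\PP^{d-1}$ is Galois over the subfield generated by the $(v_i/x)^n$. Its automorphisms multiply each $v/x$ by an $n$th root of unity $\zeta_v$. The function field of the image of $\Phi$ is obtained from this subfield by adjoining $q/x^{n-1}$. An automorphism that fixes $q/x^{n-1}$ fixes each of its terms. The terms $E_v$ show that all the $\zeta_v$ equal one number $\zeta$, and that $\zeta^{n-1}=1$. Hence $\zeta=1$, and the two function fields agree. \QED

\begin{Remark}{\rm
The proofs in this section are valid over any algebraically closed field in which $2n\neq0$.}
\end{Remark}

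\section{Metrics of birational ideals}

We now apply Theorem~\ref{universal} with $s=2$, which allows the degree $n$ to stay fixed.

\subsection{Sparse matrices with large kernels}

We use the following result of Mayr and Meyer. The implied constants are absolute.

\begin{Theorem}[{\cite[Section 6]{MM}}]\label{MMthm}
Let $r\geq1$ and $N=2^{2^r}$. There is a polynomial ring $Q$ in $O(r)$ variables, four of which are $S,F,C,X$, and an ideal $\mathfrak a\subset Q$ generated by $O(r)$ differences of nonconstant monomials of degree $O(1)$, with the following property. The monomials that are congruent to $SC$ modulo $\mathfrak a$ and are divisible by $S$ or by $F$ are exactly $SC$ and $FCX^N$.
\end{Theorem}

Bayer and Stillman \cite{BS} used this construction to obtain syzygies of doubly exponential degree. We need the syzygies to be numerous as well, and the matrix to be linear and sparse.

\begin{Lemma}\label{sparse}
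For $r\geq1$ and $N=2^{2^r}$ there is a linear matrix with $O(r)$ rows, columns and variables, and with at most two variables in each column, whose kernel $K$ satisfies $\nu(K)\geq2N-1$ and has a minimal generator of degree at least $2N-2$.
\end{Lemma}

\demo Put $\mathfrak c=\mathfrak a+(SC)$ and $\mathfrak b=\mathfrak c:FC$. Clearly $X^N\in\mathfrak b$. We claim that no element of $\mathfrak b$ has a term $X^j$ with $j<N$.

A basis of $Q/\mathfrak c$ is given by the congruence classes of monomials modulo $\mathfrak a$ that contain no multiple of $SC$. Let $j<N$, and suppose $X^jFC$ is congruent to a monomial $M$ divisible by $S$ or $F$. Then $SC\equiv X^{N-j}M$, and Theorem~\ref{MMthm} forces $M=X^jFC$. So the class of $X^jFC$ is a basis element, and it contains no other multiple of $F$. The claim follows.

\medskip

Take four copies of these data in disjoint sets of variables. Let $\widetilde Q$ be the tensor product of the four rings, and put
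\[ \widetilde{\mathfrak c}=\sum_{l=1}^4\mathfrak c_l\widetilde Q,\qquad
h=\prod_{l=1}^4F_lC_l,\qquad \Delta=X_1X_4-X_2X_3,\qquad
\mathfrak d=\widetilde{\mathfrak c}:h\Delta .\]
Tensoring the four injections $Q/\mathfrak b\to Q/\mathfrak c$ over $k$ gives $\widetilde{\mathfrak c}:h=\sum\mathfrak b_l\widetilde Q$. Hence $\mathfrak d=(\sum\mathfrak b_l\widetilde Q):\Delta$. Let
\[ \varepsilon:\widetilde Q\longrightarrow\Lambda=k[X_1,\ldots,X_4]/(X_1^N,\ldots,X_4^N) \]
be the map that kills all the other variables. By the claim $\varepsilon(\mathfrak b_l)=0$. Since also $X_l^N\in\mathfrak b_l$, we get $\varepsilon(\mathfrak d)=0:_\Lambda\Delta$.

Identify $k[X_1,\ldots,X_4]/(\Delta)$ with the Segre ring. Its monomials of degree $e$ are the $y_1^{i_1}y_2^{i_2}z_1^{j_1}z_2^{j_2}$ with $i_1+i_2=j_1+j_2=e$. Such a monomial vanishes in $\Lambda/(\Delta)$ exactly when $\max(i_1,i_2)\geq N$ and $\max(j_1,j_2)\geq N$. So $\Lambda/(\Delta)$ vanishes above degree $2N-2$. In degree $2N-2$ it has dimension at least $2N-1$, as one sees by taking $i_1=i_2=N-1$.

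Now $\Lambda$ is Gorenstein with socle degree $4N-4$. By duality, $0:_\Lambda\Delta$ begins in degree $2N-2$ and has dimension at least $2N-1$ there. Consequently every generating set of $\mathfrak d$ has at least $2N-1$ elements, and one of them has degree at least $2N-2$.

\medskip

Let $f_0=h\Delta$, and let $f_1,f_2,\ldots$ be the given generators of $\widetilde{\mathfrak c}$. These are $O(r)$ polynomials of bounded degree, each with at most two terms. The ideal $\mathfrak d$ consists of the coordinates $g_0$ of the solutions of $\sum g_jf_j=0$. We linearize this equation with the help of a new variable $T_0$.

Write each term of each $f_j$ as $\pm Z_1\cdots Z_e$, with the $Z_i$ variables. For this term introduce new unknowns $\eta_1,\ldots,\eta_e$ and the equations
\begin{equation}\label{chain}
T_0\eta_1=Z_1g_j,\qquad T_0\eta_i=Z_i\eta_{i-1}\quad(2\leq i\leq e).
\end{equation}
Add the single equation $T_0\sum\pm\eta_e=0$, where the sum runs over all terms of all the $f_j$. The matrix of this system has size $O(r)$, and each column involves at most two variables. By (\ref{chain}) there is no nonzero constant solution, so it is a linear matrix in our sense.

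Setting $T_0=1$ and taking the coordinate $g_0$ maps its kernel $K$ into $\mathfrak d$. This map is onto, because any solution of the system with $T_0=1$ can be homogenized. So generators of $K$ map to generators of $\mathfrak d$, with no increase of degree. \QED

\subsection{Relation type and number of relations}

\begin{Theorem}\label{growth}
\begin{itemize}
\item[{\rm (i)}] There is an absolute constant $c>0$ with the following property. For every $n\geq12$ and every $d\geq d_0(n)$ there is a birational ideal, generated by $d+1$ forms of degree $n$ in $d$ variables, such that
\[ \rt(I)\geq2^{2^{cd}}\qquad\mbox{and}\qquad\nu(\cT)\geq2^{2^{cd}}.\]
\item[{\rm (ii)}] Let $E=(n+2)^{2^{2d+2}}$. Every ideal generated by $d+1$ forms of degree $n$ in $d$ variables satisfies
\[ \rt(I)\leq E\qquad\mbox{and}\qquad\nu(\cT)\leq\nu(L)\leq(E+1)^{2d+1}.\]
\end{itemize}
\end{Theorem}

\demo (i) Choose a constant $c_0$ such that the matrices of Lemma~\ref{sparse} satisfy $3m+2\kappa+\rho+4\leq c_0r$. Given $d$, take $r=\lfloor d/c_0\rfloor$ and add zero rows to the matrix until $3m+2\kappa+\rho+4=d$. Theorem~\ref{universal} with $s=2$ gives a birational ideal with
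\[ \rt(I)\geq2N,\qquad\nu(\cT)\geq(2N-1)/n^{d-1},\qquad N=2^{2^r}.\]
Any positive $c<1/c_0$ will do.

\medskip

\noindent(ii) The ideal $L$ is obtained by eliminating $t$ from the polynomials $T_i-tf_i$. They have degree $n+1$ and involve $2d+2$ variables. By Dub\'e's theorem \cite{Dube}, an ideal generated in degrees at most $\delta$ in $M$ variables has, for any monomial order, a Gr\"obner basis in degrees at most $2(\delta^2/2+\delta)^{2^{M-1}}$. Here this number is at most $E$. So $L$ has a Gr\"obner basis of total degree at most $E$. We may take its leading monomials, which involve $2d+1$ variables, to be distinct. \QED

\begin{Corollary}\label{growthD}
Consider all birational ideals with $\edeg(I)\leq D$, in any number of variables. For large $D$, the maximum of $\rt(I)$ and the maximum of $\nu(\cT)$ both lie between $2^{D^{c/4}}$ and $2^{D^3}$.
\end{Corollary}

\demo For the lower bound take $n=12$ and the largest $d$ with $12^{d-1}\leq D$. Then $2^{4d}>D$. For the upper bound, $n^{d-1}\leq D$ gives $n\leq D$ and $2^{d-1}\leq D$. Hence $\log_2E\leq16D^2\log_2(D+2)$ and $2d+1\leq2\log_2D+3$. \QED

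\section{Distinguished classes of ideals}

This section gives a geometric condition under which the implicit equation has the top degree. It then shows that three variables are enough to violate the conclusion.

\subsection{Parametrizations with independent fibers}

A finite subscheme $Z\subset\PP^{d-1}$ is {\em linearly independent} if the restriction $R_1\to H^0(\cO_Z(1))$ is onto. Multiplying by a linear form that vanishes nowhere on $Z$, we see that $R_i\to H^0(\cO_Z(i))$ is then onto for all $i\geq1$. Schemes of length at most two are linearly independent.

The next proof combines the decomposition of $R[It]$ used in \cite{EU}, its relation with the fibers of $\Phi$ from \cite{EH}, and the method of nearly exact complexes of \cite{GLP} and \cite{CFN}.

\begin{Theorem}\label{tame}
Let $I$ be a birational ideal generated in degree $n$, and let $D=n^{d-1}$. If all but finitely many scheme-theoretic fibers of $\Phi$ are linearly independent, then
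\[ \reg R[It]=\reg\cF(I)=D-1\qquad\mbox{and}\qquad\rt(I)=\edeg(I)=D .\]
\end{Theorem}

\demo We may assume that $J=(f_1,\ldots,f_d)$ is a complete intersection. Let $A=k[T_1,\ldots,T_d]$ and $P=A[T_{d+1}]$, acting on $R$ through the $f_l$. For $i\geq0$ consider the graded $P$--modules
\[ M_i=\bigoplus_{j\geq0}(I^j)_{i+jn}\ \subset\ N_i=\bigoplus_{j\in\mathbb Z}R_{i+jn}.\]
Then $R[It]=\bigoplus_iM_i$, and $L$ is the direct sum of the kernels of the surjections $R_i\otimes_kP\to M_i$. Also $M_0=\cF(I)$ is a hypersurface ring of degree $D$. It is therefore enough to prove that $\reg M_i\leq D-1$ for $i\geq1$.

The module $N_i$ is free of rank $D$ over $A$. A basis is obtained by lifting a basis of $\bigoplus_j(R/J)_{i+jn}$. Let $a_1,\ldots,a_D$ be the degrees of the basis elements, and let $b$ be the number of positive $a_l$. We have
\[ \max_la_l\leq b\leq D-2 .\]
The first inequality holds because the Hilbert function of $R/J$ has no gaps. For the second we exhibit two basis elements of degree at most $0$. If $n\nmid i$, they come from $(R/J)_{i'}=R_{i'}$, where $i'$ is the remainder of $i$ modulo $n$. If $n\mid i$, they come from $(R/J)_0$ and $(R/J)_n$. In particular $\reg\,(N_i)_{\geq0}\leq b$.

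Set $W=(N_i)_{\geq0}/M_i$. It now suffices to show that $\reg W\leq b$, and we may assume $W\neq0$. Over $P$, the module $N_i$ is presented by the square matrix $T_{d+1}\cdot\mathrm{Id}-G$, where $G$ represents multiplication by $f_{d+1}$. The module $W$ is obtained from $N_i$ by killing the basis elements of degree at most $0$. So $W$ is the cokernel of a map
\[ C_1=\bigoplus_{l=1}^DP(-a_l-1)\longrightarrow C_0=\bigoplus_{a_l>0}P(-a_l).\]
Its Buchsbaum--Rim complex continues with
\[ C_j=\textstyle\bigwedge^{b+j-1}C_1\otimes(\mathrm{Sym}^{j-2}C_0)^*\otimes\bigwedge^bC_0^*\qquad(j\geq2),\]
and its homology is supported on the support of $W$ (\cite[Theorem A2.10]{Eis}). A sum of the $a_l$ over any set of indices is at most the sum of the positive ones. Hence $C_j$ is generated in degrees at most $b+j$ for every $j\geq 0$.

The sheaf $\widetilde W$ is the cokernel of $R_i\otimes\cO_{\PP^d}\to\Phi_*\cO(i)$. By Nakayama's Lemma it vanishes at each point whose fiber is linearly independent. So all the homology modules of $C_\bullet$ have dimension at most one. In the spectral sequences for local hypercohomology, $H^p_{P_+}(W)$ is then a subquotient of $\bigoplus_jH^{p+j}_{P_+}(C_j)$. This gives $\reg W\leq\max_j(\reg C_j-j)\leq b$. \QED

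For $d=3$ the hypothesis holds whenever only finitely many fibers have length at least three. This is the case if the surface has ordinary singularities.

\subsection*{Binary ideals}

We record the case of curves in order to identify the threshold, and claim no novelty for it.

\begin{Corollary}\label{binary}
If $I\subset k[y,z]$ is an equigenerated almost complete intersection, then $\rt(I)=\edeg(I)$.
\end{Corollary}

\demo If $I$ is birational, all but finitely many fibers have length at most one. In general, L\"uroth's theorem provides coprime forms $p_1,p_2$ of equal degree such that $I$ is extended from a birational ideal of $k[p_1,p_2]$. Since $k[y,z]$ is free over $k[p_1,p_2]$, the extension changes neither invariant. \QED

\subsection{Ternary ideals}

Let $n=3l+2$ with $l\geq1$. Let $f_1,f_2\in k[y,z]_n$ be coprime, and let $g\in k[y,z]_{n-1}$. On the scheme $Z=V(f_1)\subset\PP^1$ consider the $n+1$ functions
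\begin{equation}\label{functions}
\tau^j,\qquad\frac{yg}{f_2}\,\tau^j,\qquad\frac{zg}{f_2}\,\tau^j\qquad(0\leq j\leq l),\qquad\mbox{where }\ \tau=\frac{g^n}{f_2^{\,n-1}}.
\end{equation}
Call the triple $(f_1,f_2,g)$ {\em good} if these functions span $\cO_Z$, and {\em bad} otherwise.

\begin{Lemma}\label{interp}
The bad triples form a closed set of codimension at least two. For a general triple, the functions {\rm (\ref{functions})} other than $\tau^0$ are a basis of $\cO_Z$, and $\tau$ takes $n$ distinct values on $Z$.
\end{Lemma}

\demo Spanning is an open condition. Given $f_1$, choose coordinates so that $Z$ lies in the affine line $y=1$, and put $\sigma=g/f_2$. The functions become $\tau^j$, $\sigma\tau^j$, $\sigma z\tau^j$. The restriction of $(f_2,g)$ to $Z$ is a surjective linear map onto $\cO_Z^2$. Moreover $(f_2,g)\mapsto(\sigma,\tau)$ is an automorphism of the set of pairs of units, since $f_2=\tau/\sigma^n$.

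The triples with $f_1$ squarefree and prime to $g$ form the complement of two irreducible divisors, given by a discriminant and a resultant. We treat this open set first, and then find a good triple on each divisor.

\medskip

Let $Z=\{z_1,\ldots,z_n\}$ be reduced, and put $\theta=\sigma^{-1}$. We must show that $\tau^j$, $z\tau^j$, $\theta\tau^j$ span $k^n$ for $(\theta,\tau)$ outside a set of codimension two.

Discard the $\tau$ that have three equal coordinates. Discard also those for which the $2l+2$ vectors $\tau^j,z\tau^j$ are dependent. In the latter case there is a nonzero pair $(\alpha,\beta)$ of polynomials of degree at most $l$ with $\alpha(\tau_h)+z_h\beta(\tau_h)=0$ for all $h$. Up to scalars these pairs form a $\PP^{2l+1}$. A given pair leaves finitely many choices for each $\tau_h$, unless $\alpha+z_h\beta=0$. This exception occurs for at most one $h$, and only on a set of pairs of dimension $l$. So these $\tau$ form a set of dimension at most $2l+1\leq n-2$.

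Fix one of the remaining $\tau$. The functionals $\psi\in k^n$ that kill all $\tau^j$ and $z\tau^j$ form a space of dimension $l$. If $\psi\neq0$, then $\tau$ takes more than $l+1$ values on the support of $\psi$. Indeed, otherwise interpolation shows that the restriction of $\psi$ to each level set of $\tau$ kills $1$ and $z$. As a level set has at most two points, this gives $\psi=0$. Thus the $l+1$ conditions $\psi(\theta\tau^j)=0$ on $\theta$ are independent. Letting $\psi$ vary in $\PP^{l-1}$, we find that the bad $\theta$ form a set of dimension at most $(l-1)+n-(l+1)=n-2$.

\medskip

Now suppose $Z=Z_0\sqcup Z_1\sqcup\cdots\sqcup Z_l$, where $Z_0$ has length two and each other $Z_h$ consists of three reduced points. Let $\tau$ have the constant value $h$ on $Z_h$, and let $\sigma=z$ on $Z_1,\ldots,Z_l$. The $\tau^j$ span the characteristic functions of the $Z_h$. Those with $j\geq1$ span the characteristic functions of $Z_1,\ldots,Z_l$.

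If $\sigma=1$ on $Z_0$, then the functions other than $\tau^0$ already span $\cO_Z$. By openness the same holds for a general pair of units $(\sigma,\tau)$. Taking $Z_0$ to be a double point, we get a good triple on the discriminant. Taking $Z_0$ reduced, we get the assertions on general triples, since a general unit $\tau$ has distinct values.

If $Z_0$ is reduced and $\sigma$ takes the values $0$ and $1$ on it, the full list of functions spans $\cO_Z$. The same then holds for a general pair $(\sigma,\tau)$ vanishing at the first point of $Z_0$. Such a pair comes from a triple in which $g$ vanishes at that point. This is a good triple on the resultant. \QED

\begin{Theorem}\label{ternary}
Let $n\geq5$ with $n\equiv2\pmod3$. Let $f_1,f_2,g\in k[y,z]$ be general forms of degrees $n$, $n$, $n-1$. Then
\[ I=(f_1,\ f_2,\ x^n,\ xg)\subset k[x,y,z] \]
is birational, so that $\edeg(I)=n^2$. The ideal $L$ has a minimal generator that is linear in $x,y,z$ and has degree
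\[ e=1+\frac{(n-2)(n^2-1)}{6}.\]
In particular $\rt(I)>\edeg(I)$ for $n\geq11$.
\end{Theorem}

\demo By Lemma~\ref{interp}, $\tau$ separates the $n$ points of one fiber of $(f_1:f_2):\PP^1\to\PP^1$, hence of a general fiber. Suppose the four forms take the same values at a general point $(x,y,z)$ and at $(x',y',z')$. Then so does $g^n$, and therefore $(y':z')=(y:z)$. After rescaling by an $n$th root of unity we have $(y',z')=(y,z)$, and then $xg=x'g$ gives $x'=x$. So $I$ is birational.

\medskip

Write $B=R[T_1,T_2,U,u]$, where $U$ and $u$ correspond to $x^n$ and $xg$. As before, give weight $1$ to $x$ and $u$, weight $n$ to $U$, and weight $0$ to the other variables. Let $H$ be the component of $B$ that is linear in $x,y,z$ and has weight $ln+1$. It is a free module of rank $n+1$ over $A=k[T_1,T_2]$, with basis
\[ xU^{l-j}u^{nj},\qquad yU^{l-j}u^{nj+1},\qquad zU^{l-j}u^{nj+1}\qquad(0\leq j\leq l).\]
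The first of these has degree $l+(n-1)j$, and the other two have degree $l+1+(n-1)j$. Let
\[ V=\bigoplus_{j\geq0}k[y,z]_{jn}\simeq A\oplus A(-1)^{n-1}.\]
Substituting the generators of $I$ and dividing by $x^{ln+1}$ gives a graded $A$--linear map $H\to V(-l)$ with kernel $L\cap H$. It sends the basis to $g^{nj}$, $yg^{nj+1}$, $zg^{nj+1}$.

The associated map of sheaves on $\mathrm{Proj}\,A$ is onto at the point $T_1=0$ exactly when $(f_1,f_2,g)$ is good. Since the bad triples have codimension two, for a general triple all the $(f_1-af_2,f_2,g)$ with $a\in k$ are good, and so is $(f_2,f_1,g)$. The map of sheaves is thus onto everywhere.

The kernel $L\cap H$ is a second syzygy of rank one over $A$, so it is free on one element $G$. Comparing degrees of vector bundles on $\PP^1$, we obtain
\[ \deg G=\Bigl[(n+1)l+2(l+1)+\tfrac32(n-1)l(l+1)\Bigr]-\bigl[nl+n-1\bigr]
=1+\tfrac32(n-1)l(l+1)=e .\]

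It remains to see that $G$ is not generated by equations of lower degree. If it were, then
\[ G=T_1G_1+T_2G_2+uG_3+UG_4 ,\]
with $G_i\in L_{e-1}$ and with each summand in $H$. Here $G_1=G_2=0$ by degree, and $uG_3$ and $UG_4$ are scalar multiples of $G$. So $u$ or $U$ divides $G$. The first is impossible, because by Lemma~\ref{interp} the coefficient of $xU^l$ in $G$ is nonzero. In the second case $u^nG/U$ lies in $L\cap H=AG$, so $u^n/U\in A$, which is absurd.

So $G$ is not in $B_1L_{e-1}$. It is not in $\m L+B_1L_{e-1}$ either. Indeed, the equations free of $x,y,z$ are the multiples of the implicit equation. That equation is monic in $u$, because $f_1,f_2,x^n$ have no common zero, so its weight is $n^2>ln+1$. Finally, $e-n^2=(n^2-1)(n-8)/6$. \QED

For $n=11$ this is a surface of degree $121$ whose Rees algebra needs an equation of degree $181$. The hypothesis of Theorem~\ref{tame} fails along the line $U=u=0$, where the general fiber contains $n$ collinear points.

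\begin{Corollary}\label{threshold}
The equality $\rt(I)=\edeg(I)$ holds for all equigenerated almost complete intersections in $d$ variables if and only if $d=2$.
\end{Corollary}

\demo Corollary~\ref{binary} and Theorem~\ref{ternary} settle $d\leq 3$. Adjoining to $I$ the $n$th power of a new variable replaces the hypersurface by a cone over it, so the elimination degree is unchanged. Setting the new variable and its presentation variable equal to zero maps the new ideal of equations onto the old one. So the relation type does not decrease. \QED

\subsection{Reduction number two}

If an $\m$--primary ideal has reduction number at most one, its associated graded ring is Cohen--Macaulay, and its relation type is at most two (see \cite{Trung}). For the next value there is no bound at all.

\begin{Theorem}\label{redtwo}
Let $R=k[x,y,z]$, let $l\geq3$ and $n=4l+3$, and put
\[ q=y^{3l+2}z^l+y^lz^{3l+2},\qquad h_1=y^{3l+2}z^{l-1},\qquad h_2=y^{l-1}z^{3l+2}.\]
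\begin{itemize}
\item[{\rm (i)}] Let $J=(x^3,y^n,z^n)$ and $I=(J,xq)$. Then $I^3=JI^2$ and $\rt(I)\geq l+2$.
\item[{\rm (ii)}] Let $I=(y^n,z^n,xq,x^2h_1,x^2h_2)+x^3\m^{n-3}$, an $\m$--primary ideal generated in degree $n$. Then $\cF(I)$ is Cohen--Macaulay with $\reg\cF(I)=2$, while $\rt(I)\geq l+2$ and hence $\reg R[It]\geq l+1$.
\end{itemize}
\end{Theorem}

\demo Let $\varphi$ be the $l\times(l+1)$ matrix whose row $\gamma$ has $T_1$ in column $\gamma$, $T_2$ in column $\gamma+1$, and zeros elsewhere. Its kernel is generated by one vector of degree $l$. We check that $q$ encodes $\varphi$, with $Y_1=y^n$ and $Y_2=z^n$. Put
\[ a_\beta=y^\beta z^{l+2-\beta}\quad(1\leq\beta\leq l+1),\qquad
\mu_\gamma=y^{2l+1+\gamma}z^{3l+2-\gamma}\quad(0\leq\gamma\leq l+1).\]
Only $\mu_1,\ldots,\mu_l$ correspond to rows, and their exponents are at most $3l+1$. This gives (E1), and shows that $h_1$ and $h_2$ divide none of them. Next,
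\[ q^2=(yz)^{2l}(yY_1+zY_2)+2(yz)^{n-1}.\]
For $1\leq\gamma\leq l$, only the first term of $q^2$ divides $Y_1\mu_\gamma$, and the quotient is $a_\gamma$. Only the second divides $Y_2\mu_\gamma$, and the quotient is $a_{\gamma+1}$. This is (E2). Finally,
\[ a_\beta q^2\equiv Y_1\mu_\beta+Y_2\mu_{\beta-1}\pmod{Y_1Y_2}.\]
Since $\mu_0=y^{l+1}q-z^lY_1$ and $\mu_{l+1}=z^{l+1}q-y^lY_2$, (E3) follows. Proposition~\ref{transfer} now gives $\rt(I)\geq l+2$ for both ideals.

\medskip

\noindent(i) Up to symmetry, the monomials of $q^3$ are $y^{9l+6}z^{3l}$ and $y^{7l+4}z^{5l+2}$. Both lie in $(Y_1,Y_2)^2$, so $(xq)^3\in J^3$.

\medskip

\noindent(ii) View $\cF=\cF(I)=k[I_n]$ inside the Veronese ring $V=\bigoplus_jR_{jn}$, and let $A=k[Y_1,Y_2]$. The $A$--module $V$ is free on the monomials $x^e\mu$, where $\mu\in k[y,z]$ is standard and $e+\deg\mu=jn$ for some $j$.

We claim that these monomials lie in $\cF$ when $e\geq3$. If $e\geq3j$, then $x^e\mu$ is a product of $j$ monomials of degree $n$, each divisible by $x^3$. Since $\deg\mu\leq2n-2$ and $n\geq15$, the only other cases have $j=2$ and $e\in\{3,4,5\}$. There $\mu=y^{n-1-a}z^{n-1-b}$ with $a+b=e-2$, and by symmetry we may assume $b\geq1$. Then
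\[ x^e\mu=(xq)\cdot\bigl(x^{e-1}y^{3l+2-a}z^{l-b}\bigr)-Y_1\cdot\bigl(x^ey^{2l+1-a}z^{2l-b}\bigr).\]
All four factors lie in $I_n$; for $e=3$ the second one is $x^2h_1$. This proves the claim.

The components of $\cF$ of degrees $0$, $1$, $2$ in $x$ are $A$, $xAq$ and $x^2(Ah_1+Ah_2+Aq^2)$. The basis elements $x^e\mu$ with $e\leq2$ all have degree one in $V$, except for $1$ and $x^2(yz)^{n-1}$. The last one can be replaced in the basis by $x^2q^2$. Hence $V/\cF$ is a finite free $A$--module generated in degree one.

So the only nonzero local cohomology module of $V/\cF$ is $H^2$, and it ends in degree $-1$. The only one of $V$ is $H^3$, and it also ends in degree $-1$. From $0\to\cF\to V\to V/\cF\to0$ we conclude that $\cF$ is Cohen--Macaulay and that $H^3(\cF)$ ends in degree $-1$. Thus $\reg\cF=2$. \QED

Our constructions leave two natural cases undecided.

\begin{Question}{\rm
Does Theorem~\ref{growth}(i) hold for $2\leq n\leq11$, and in particular for quadrics? For birational ternary ideals, is $\rt(I)=O(n^3)$?}
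\end{Question}

\end{document}
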